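\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\var}[1]{\langle #1\rangle}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Ein}{E_{\mathrm{in}}}

\begin{document}

\title{A short proof that equations with rational constraints
in free groups are $\PSPACE$--complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diekert, Guti\'errez, and Hagenah proved $\PSPACE$--completeness of the
existential theory with rational constraints, both for free groups and
for free monoids with involution. We give a short and self-contained
proof of both results. We fix a solution and consider its overlaps: the
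words which are a prefix of one of its values and also a suffix of one of
its values. If the overlaps are built in a suitable order, then only
polynomially many are needed at any time, and each of the resulting
multiplication tables can be verified from the preceding one. The proof
uses no recompression, no new letters, no minimal solutions, and no bound
on the exponent of periodicity.
\end{abstract}

\section{Introduction}

Makanin showed that solvability of equations is decidable, first in free
monoids \cite{mak77} and then in free groups \cite{mak82}. Schulz
\cite{sch} added regular constraints to the monoid case. In 1999
Plandowski \cite{pla04} found a polynomial space algorithm for word
equations, which Guti\'errez \cite{gut} carried over to free groups.
Diekert, Guti\'errez, and Hagenah \cite{dgh} then determined the exact
complexity in the presence of rational constraints: the existential
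theory is $\PSPACE$--complete, in free groups as well as in free monoids
with involution. Their proof combines a bound on the exponent of
periodicity with exponential expressions, free intervals, and
Plandowski's $\ell$-factorizations.

The simplest proofs of this theorem that we know of rest on the
recompression method of Je\.z \cite{jez}. They are due to Diekert, Je\.z,
and Plandowski \cite{djp} and to Ciobanu, Diekert, and Elder \cite{cde}.
Recompression transforms the equation, the solution, and the alphabet
together. Letters are popped out of the variables, and then pairs and
blocks are compressed into new letters in a way that respects the
involution. One has to show that compression makes up for the popped
letters and that some weight decreases. Blocks are handled by linear
Diophantine systems in \cite{djp} and by partially commutative monoids in
\cite{cde}. More elementary methods are available for quadratic
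equations; see \cite{dfnt} for a recent account.

Here we give a proof in which neither the solution nor the alphabet ever
changes. The algorithm stores a system of equations $xy=z$ which is known
to be solvable. It starts with the empty system and tries to reach the
input by two rules. Given any solution of the input, we write down the
systems along a successful run explicitly, as multiplication tables of
certain sets of overlaps. One pigeonhole argument shows that these tables
are small (Proposition~\ref{small}). Each table follows from the previous
one because two factorizations of a word have a common refinement
(Proposition~\ref{step}). These two arguments replace the whole
compression analysis, and neither has special cases for the involution or
for the constraints. What remains of the arithmetic is a linear system
inside the second rule, which is solved by guessing binary digits.

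Several ingredients are borrowed. The reductions in
Sections~\ref{sec:groups}--\ref{sec:systems} are those of \cite{dgh} with
minor changes; we include their proofs. The plan of finding a path in a
search graph with the help of a fixed solution comes from
\cite{pla04,dgh}. The common refinement is Levi's lemma \cite{levi}.
Suffix--prefix overlaps are a familiar object in string algorithms, see
e.g.\ \cite{cr}. Periodicity is used to keep a list of overlaps short in
the equality tests for compressed words \cite{pla94,hjm}, where, unlike
here, all lengths are known to the algorithm. Treating exponents as
unknowns of a linear system goes back to the work on Makanin's algorithm
\cite{mak77,kp}, and such systems label the arcs of the graphs in
\cite{jez,djp}. Solving them digit by digit is folklore \cite{bc,die}.
The new part, as far as we know, is the use of overlap tables ordered by
rank in Sections~\ref{sec:overlaps}--\ref{sec:step}, together with the
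rule which connects them. Apart from textbook facts on words, we quote
only the theorems of Savitch and Kozen.

\section{Words, Free Groups, and Rational Sets}

Let $\Gamma$ be a finite alphabet with an involution $a\mapsto\ov a$. For
words we put $\ov{a_1\cdots a_k}=\ov{a_k}\cdots\ov{a_1}$, and $1$ is the
empty word. A number $\ell\ge1$ is a \emph{period} of a word if any two
of its letters at distance $\ell$ agree. A non-empty word is
\emph{primitive} if it is not a proper power, so every non-empty word is
a power of a primitive one. We need two standard facts \cite{lot}.
\begin{itemize}
\item[(F1)] Let $s\ne1$. If $t$ is a prefix of $st$, then $t$ is a prefix
of a power of $s$. If $t$ is a suffix of $ts$, then $t$ is a suffix of a
power of $s$.
\item[(F2)] If $q$ is primitive and $w$ is a factor of a power of $q$
with $|w|\ge2|q|$, then $|q|$ is the least period of $w$.
\end{itemize}

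For the free group $F(\Sigma)$ we take $\Gamma=\Sigma\cup\ov\Sigma$ with
$\ov a=a^{-1}$. Each group element is represented by exactly one
\emph{reduced} word, that is, a word without factors $a\ov a$. A set
$P\subseteq F(\Sigma)$ is \emph{rational} if it is the image of a regular
subset of $\Gamma^*$. Regular and rational sets are always given by
non-deterministic finite automata over $\Gamma$.

\begin{proposition}[Benois \cite{ben}]\label{benois}
From an automaton for $P\subseteq F(\Sigma)$ one can compute in
polynomial time an automaton which accepts a reduced word if and only if
this word represents an element of $P$.
\end{proposition}

\begin{proof}
Whenever some path from a state $s$ to a state $t$ reads a word $a\ov a$,
add an empty transition from $s$ to $t$. This stabilizes after
quadratically many additions. The image of the language in $F(\Sigma)$ is
unchanged, and the language is now closed under deleting factors
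$a\ov a$. Finally, remove the empty transitions in the usual way.
\end{proof}

\section{The Existential Theory of Free Groups}\label{sec:groups}

Variables come in pairs $X,\ov X$, and the value of $\ov X$ is the image
of the value of $X$ under the involution. In a group this is the inverse.
The \emph{atoms} are equations $U=V$, where $U$ and $V$ are words over
$\Gamma$ and the variables, and \emph{constraints} $X\in P$. An
\emph{existential sentence} is a Boolean combination of atoms in which
all variables are quantified existentially.

\begin{theorem}\label{thm:group}
Deciding the question below is $\PSPACE$--complete.

INPUT: A finite alphabet $\Sigma$ and an existential sentence with
rational constraints over $F(\Sigma)$.

QUESTION: Is the sentence true in $F(\Sigma)$?
\end{theorem}

Kozen \cite{koz} showed that it is $\PSPACE$--complete to decide whether
the languages $P_1,\dots,P_k\subseteq\Sigma^*$ of given finite automata
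have a common word. The sentence $\exists X\colon\bigwedge_i X\in P_i$
expresses this in every monoid containing $\Sigma^*$. This gives the
hardness in Theorem~\ref{thm:group} and in Theorem~\ref{thm:monoid}
below.

For the upper bounds we may guess freely, since non-deterministic
polynomial space equals $\PSPACE$ \cite{sav}. Our reductions run in
non-deterministic polynomial time: the input is a positive instance if
and only if some output is.

We push all negations to the atoms and keep one guessed branch of every
disjunction. An inequality $U\ne V$ becomes $U=VX\wedge X\notin\{1\}$
with a fresh variable $X$. Next we \emph{triangulate} each equation.
Every constant $a$ is replaced by a fresh variable with constraint
$\{a\}$. Both sides are padded to length at least two by a variable with
constraint $\{1\}$. While a side is longer than two, its first two
symbols $xy$ are replaced by a fresh variable $z$, and $xy=z$ is added.
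Finally, $xy=x'y'$ is replaced by $xy=z\wedge x'y'=z$ with a fresh $z$.

Now we pass to words. Every variable is constrained to the set of reduced
words, which has an automaton with $|\Gamma|+1$ states. In all other
constraints, positive or negative, we use the automata of
Proposition~\ref{benois}. Reduced words $x,y,z$ satisfy $xy=z$ in
$F(\Sigma)$ if and only if there are words $r,s,t$ with
\[
x=rs,\qquad y=\ov s\,t,\qquad z=rt .
\]
Indeed, take for $s$ the suffix of $x$ which cancels in $xy$; the
converse is clear. We replace each group equation by these three word
equations, with fresh variables $r,s,t$. This reduces
Theorem~\ref{thm:group} to the next theorem.

\section{The Existential Theory of Free Monoids with Involution}

From here on $\Gamma$ is an arbitrary finite alphabet with involution.
Letters with $a=\ov a$ are allowed, and variables range over all words,
reduced or not.

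\begin{theorem}\label{thm:monoid}
Deciding the question below is $\PSPACE$--complete.

INPUT: A finite alphabet $\Gamma$ with involution and an existential
sentence with regular constraints over $\Gamma^*$.

QUESTION: Is the sentence true in $\Gamma^*$?
\end{theorem}

\section{From Sentences to Triangular Systems}\label{sec:systems}

As before, we guess a conjunction of atoms and negated atoms. An
inequality $U\ne V$ is replaced by one of
\[
U=VaX,\qquad V=UaX,\qquad U=XaY\wedge V=XbZ\quad(a\ne b),
\]
with guessed letters and fresh variables. Then we triangulate.

Let $m$ be the number of states in the disjoint union of all automata,
and let $M=\B^{m\times m}$ be the monoid of Boolean matrices. Let
$h\colon\Gamma^*\to M$ be the homomorphism for which $h(w)_{s,t}=1$ if
and only if $w$ labels a path from $s$ to $t$. The matrix $h(w)$
determines which constraints $w$ satisfies. We guess a matrix $\rho(x)$
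for each variable $x$, barred ones included, and we check that these
matrices meet all positive and negative constraints. No involution on $M$
is needed.

This leads to the following notion. A \emph{system} $E=(\Omega,\rho,T)$
consists of a finite set $\Omega$ of variables with an involution, which
may have fixed points, a mapping $\rho\colon\Omega\to M$, and a set $T$
of equations $xy=z$ with $x,y,z\in\Omega$. A \emph{solution} is a mapping
$\sigma\colon\Omega\to\Gamma^*$ such that
\begin{align*}
\sigma(\ov x)&=\ov{\sigma(x)}\quad\text{and}\quad h(\sigma(x))=\rho(x)
 &&\text{for all }x\in\Omega,\\
\sigma(x)\sigma(y)&=\sigma(z)&&\text{for all equations }xy=z\text{ in }T.
\end{align*}
We extend $\rho$ and $\sigma$ to homomorphisms on $\Omega^*$. Both
theorems above have now been reduced to the following one.

\begin{theorem}\label{thm:system}
The question below can be decided in polynomial space.

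INPUT: An alphabet $\Gamma$ with involution, the matrices $h(a)\in M$ for
$a\in\Gamma$, and a system $\Ein$ with $n\ge1$ variables.

QUESTION: Is $\Ein$ solvable?
\end{theorem}

The data $\Gamma$, $M$, and $h$ stay fixed for the rest of the paper. We
give two rules which lead from a solvable system $E=(\Omega,\rho,T)$ to a
solvable system $E'=(\Omega',\rho',T')$.

\section{Isolated Variables}

\noindent\textbf{Rule 1} \emph{We may pass from $E$ to $E'$ by adding
variables $z$ and $\ov z$, and no equations, provided that some word $w$
satisfies $h(w)=\rho'(z)$ and $h(\ov w)=\rho'(\ov z)$. If $z=\ov z$, we
also require $w=\ov w$.}

\medskip
A solution of $E$ extends to $E'$ by $z\mapsto w$, $\ov z\mapsto\ov w$.
To test the condition in polynomial space, we guess the letters of $w$
one after another and store only $h(w)$ and $h(\ov w)$. If $z=\ov z$, we
write $w=sa\ov s$ with $a=\ov a\in\Gamma\cup\{1\}$, guess $a$, and guess
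$s$ in this manner.

\section{Substitutions with Exponents}

For $U,V\in\Omega^*$ we write $U\sim V$ if $U$ can be rewritten into $V$
through words of length at most $|UV|$. Here one step replaces a factor
$xy$ by $z$, or $z$ by $xy$, for some equation $xy=z$ in $T$. If
$U\sim V$, then $\sigma(U)=\sigma(V)$ for every solution $\sigma$ of $E$.

A \emph{substitution} of $E'$ into $E$ assigns to each $z\in\Omega'$ an
exponent $e_z\in\N$ and three elements $u_z,q_z,v_z\in\Omega\cup\{1\}$.
With the abbreviation
\[
z[k]=u_z\,q_z^{\,k}\,v_z\in\Omega^*\qquad(k\in\N)
\]
we demand the following.
\begin{itemize}
\item[(S1)] For all $z\in\Omega'$ we have $\rho(z[e_z])=\rho'(z)$.
\item[(S2)] For all $z\in\Omega'$ we have $e_{\ov z}=e_z$, and
$\ov z[k]\sim\ov{z[k]}$ for $k\le\min\{1,e_z\}$.
\item[(S3)] For every equation $xy=z$ in $T'$ the number $c=e_z-e_x-e_y$
lies in $\{0,1,2,3\}$, and
\[
x[i]\,y[j]\sim z[c+i+j]
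\]
for all $i,j\in\N$ with $i\le e_x$, $j\le e_y$, and $i+j\le1$.
\end{itemize}
Thus $z$ stands for $z[e_z]$, but the equations are checked for small
exponents only.

\medskip
\noindent\textbf{Rule 2} \emph{We may pass from $E$ to $E'$ if there is a
substitution of $E'$ into $E$.}

\begin{lemma}\label{sound}
If $\sigma$ solves $E$, then for every substitution of $E'$ into $E$ the
mapping $z\mapsto\sigma(z[e_z])$ solves $E'$.
\end{lemma}

\begin{proof}
Let $(x_k)$, $(y_k)$, $(z_k)$ be three sequences of words, each of the
form $(uq^kv)_{k\in\N}$, and let $a,b\in\N$. Suppose that
$x_iy_j=z_{i+j}$ whenever $i\le a$, $j\le b$, and $i+j\le1$. We claim
that $x_ay_b=z_{a+b}$.

Embed $\Gamma^*$ in the free group with basis $\Gamma$, ignoring the
involution. Since $uq^kv=(uqu^{-1})^kuv$, there are group elements
$f,g,t$ with $x_k=f^kx_0$, $y_k=g^ky_0$, and $z_k=t^kz_0$. We have
$x_0y_0=z_0$. If $a>0$, then $x_1y_0=z_1$ gives $f=t$. If $b>0$, then
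$x_0y_1=z_1$ gives $x_0g=tx_0$. In all cases
\[
x_ay_b=f^ax_0g^by_0=t^{a+b}x_0y_0=z_{a+b}.
\]

For an equation $xy=z$ in $T'$, apply the claim to $\sigma(x[k])$,
$\sigma(y[k])$, and $\sigma(z[c+k])$ with $a=e_x$ and $b=e_y$, using
(S3). For the involution, apply it to $\sigma(\ov z[k])$, the constant
sequence $1$, and $\ov{\sigma(z[k])}$ with $a=e_z$ and $b=0$, using (S2).
The constraints hold by (S1).
\end{proof}

\begin{lemma}\label{test}
Given $E$ and $E'$, the existence of a substitution of $E'$ into $E$ can
be decided in polynomial space.
\end{lemma}

\begin{proof}
Guess all $u_z,q_z,v_z$, the number $c$ for each equation, and a set of
exponents which are required to be zero. Verify the relations $\sim$ in
(S2) and (S3) as if all other exponents were positive. These relations
involve words of bounded length, and further zero exponents can only make
some of them unnecessary.

It remains to find a vector $e\in\N^{\Omega'}$ which satisfies conditions
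$\alpha_z\mu_z^{e_z}\beta_z=\rho'(z)$ with given
$\alpha_z,\mu_z,\beta_z\in M$, and linear equations of the forms $e_z=0$,
$e_z-e_{\ov z}=0$, and $e_z-e_x-e_y=c$. Write the latter as $Ae=b$. We
repeat the following step. If $e=0$ is a solution, accept. Otherwise
guess the parities $\varepsilon\in\{0,1\}^{\Omega'}$, reject if
$b-A\varepsilon$ has an odd entry, and put
\[
b:=(b-A\varepsilon)/2,\qquad
\alpha_z:=\alpha_z\mu_z^{\varepsilon_z},\qquad \mu_z:=\mu_z^2 .
\]
A vector $e'$ solves the new problem if and only if $2e'+\varepsilon$
solves the old one. So some run accepts if and only if there is a
solution. The entries of $A\varepsilon$ lie between $-3$ and $3$, hence
those of $b$ stay in this range, and the space is polynomial.
\end{proof}

\section{The Search Graph and the Algorithm}

A system is \emph{admissible} if it has at most $57n^6$ variables. Such a
system can be stored in polynomial space. The nodes of the \emph{search
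graph} are the admissible systems, up to renaming of variables. There is
an arc $E\to E'$ if Rule~1 or Rule~2 leads from $E$ to $E'$. The
algorithm guesses a path:

\begin{tabbing}
\qquad\=\qquad\=\kill
\>$E:=$ the system without variables\\
\>\textbf{while} $E\ne\Ein$ \textbf{do}\\
\>\>guess a node $E'$, and reject unless $E\to E'$\\
\>\>$E:=E'$\\
\>\textbf{accept}
\end{tabbing}

It runs in polynomial space. The first system is solvable and both rules
preserve solvability, so only solvable inputs are accepted. To prove
Theorem~\ref{thm:system}, it remains to construct a path to $\Ein$ from a
solution of $\Ein$.

\section{Overlaps and their Rank}\label{sec:overlaps}

Fix any solution $\sigma$ of $\Ein$, and let $W$ be the set of its
values. This set is closed under involution, and $1\le|W|\le n$. An
\emph{overlap} is a word which is a prefix of some word in $W$ and a
suffix of some word in $W$. The set of overlaps contains $W\cup\{1\}$, it
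is closed under involution, and it has the following property.
\begin{itemize}
\item[(O)] A word which is a prefix of an overlap and a suffix of an
overlap is itself an overlap.
\end{itemize}
If $w=xy$ and all three words are overlaps, then the position between $x$
and $y$ is a \emph{seam} of $w$. The two ends of $w$ are seams; all other
seams are \emph{proper}. A \emph{piece} of $w$ is a non-empty factor
which extends from one seam to another. By (O), pieces are overlaps.

We shall build overlaps from their pieces, roughly in order of length.
However, long words with a common period have to be built all at once.
The next definition arranges this.

A \emph{root} is a primitive word $q$ such that $q^7$ is an overlap. For
a root $q$, a word $w$ is \emph{$q$-periodic} if it is a factor of a
power of $q$ and $|w|\ge2|q|$. We call $w$ \emph{periodic} if it is
$q$-periodic for some root $q$. The \emph{rank} of $w$ is
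\[
\rk(w)=\begin{cases}
2|q|&\text{if $w$ is $q$-periodic,}\\
|w|&\text{if $w$ is not periodic.}
\end{cases}
\]
This is well defined by (F2). We have $\rk(\ov w)=\rk(w)\le|w|$, and the
definition immediately gives:
\begin{itemize}
\item[(R)] Let $x\ne w$ be a factor of $w$. Then either $|x|<\rk(w)$, or
$x$ and $w$ are $q$-periodic for the same root $q$. In both cases
$\rk(x)\le\rk(w)$.
\end{itemize}

For $p\ge1$ we collect the words of rank below $p$ which are still
needed:
\begin{align*}
L_p=\{\,d\in\Gamma^+\mid{}&\rk(d)<p,\text{ and $d$ is in $W$ or}\\
&\text{is a piece of an overlap of rank at least }p\,\}.
\end{align*}
This is a set of overlaps, and it is closed under involution.

Let $S\subseteq\Gamma^+$ be finite and closed under involution. Its
\emph{multiplication table} $E(S)$ is the system with one variable
$\var w$ for each $w\in S$, where $\ov{\var w}=\var{\ov w}$ and
$\rho(\var w)=h(w)$. Its equations are all $\var x\var y=\var z$ with
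$x,y,z\in S$ and $xy=z$. We put $E_p=E(L_p)$. The desired path will visit
$E_1,E_2,E_3,\dots$ in this order.

\begin{example}
Let $a=\ov a$ and $W=\{a^i,a^j,a^{i+j}\}$ with $i,j\ge4$. Every $a^k$
with $k\le i+j$ is an overlap, and all its positions are seams. An order
by length would therefore force us to keep arbitrarily many pieces. But
$a$ is a root, so $a^k$ has rank $2$ for all $k\ge2$. We obtain
$L_1=\emptyset$, $L_2=\{a\}$, and $L_3=W$.
\end{example}

\section{The Systems $E_p$ are Admissible}

\begin{proposition}\label{small}
For all $p\ge1$ we have $|L_p|\le57n^6$.
\end{proposition}

\begin{proof}
Let $H$ be the set of overlaps $x$ for which there is an overlap $y$ such
that $xy$ is an overlap and
\[
\rk(x)<p\le\rk(xy).
\]
We claim that $|H|\le7n^3$. For each $x\in H$ choose such a $y$ and three
words in $W$: the first with prefix $xy$, the second with suffix $x$, and
the third with prefix $y$. Suppose that eight elements $x_0,\dots,x_7$,
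with partners $y_0,\dots,y_7$, receive the same three words. They are
prefixes of the first word, so we may assume $|x_0|<\dots<|x_7|$.

Let $z$ be the shortest of the words $x_iy_i$. It is a prefix of all of
them. By (R) it is not a prefix of any $x_i$. Hence $z=x_it_i$, where
$t_i$ is a prefix of $y_i$. For $i\le j$, the second word shows that
$x_i$ is a suffix of $x_j$, and the third word shows that $t_j$ is a
prefix of $t_i$.

Choose $i$ such that $|x_{i+1}|-|x_i|$ is least, and write
\[
x_{i+1}=x_is,\qquad t_i=st_{i+1}.
\]
By (F1), $x_i$ is a suffix and $t_{i+1}$ is a prefix of a power of $s$.
So $z=x_ist_{i+1}$ is a factor of a power of $s$. Its factors $x_7$ and
$t_0$ therefore have period $|s|$, and both have length at least
$|x_7|-|x_0|\ge7|s|$. Moreover, $x_7$ ends with $s$ and $t_0$ begins with
$s$. Thus $s^7$ is a suffix of $x_7$ and a prefix of $t_0$, hence of
$y_0$. Write $s$ as a power of a primitive word $q$. By (O), $q^7$ is an
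overlap, so $q$ is a root. Now $x_7$ and $z$ are both $q$-periodic, which
contradicts $\rk(x_7)<p\le\rk(z)$. This proves the claim.

Let $d\in L_p\setminus W$. There is an overlap $xdy$ of rank at least $p$
with seams after $x$ and after $xd$. If $\rk(xd)\ge p$, then the overlap
$\ov d\,\ov x$ shows that $\ov d\in H$. Otherwise $x$ and $xd$ both lie
in $H$, and they determine $d$. Hence
$|L_p|\le n+|H|+|H|^2\le57n^6$.
\end{proof}

\section{Passing from $E_p$ to $E_{p+1}$}\label{sec:step}

Fix $p\ge1$. A factorization $w=d_1\cdots d_k$ of an overlap of rank $p$
is \emph{good} if the factors are non-empty, are shorter than $p$, and
meet at seams of $w$. The factors are then pieces of $w$ of rank less
than $p$, so they lie in $L_p$. We identify the factorization with the
word $\var{d_1}\cdots\var{d_k}$ over the variables of $E_p$.

\begin{lemma}\label{levi}
Any two good factorizations $U,V$ of the same overlap satisfy $U\sim V$
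in $E_p$.
\end{lemma}

\begin{proof}
Dividing a good factorization at one more seam yields a good
factorization, and this is one rewriting step in $E_p$. Starting from
$U$, insert the seams used by $V$, and then delete those not used by $V$.
There are never more than $|UV|$ factors.
\end{proof}

\begin{proposition}\label{step}
The search graph contains a path from $E_p$ to $E_{p+1}$.
\end{proposition}

\begin{proof}
Call a word in $L_{p+1}$ \emph{isolated} if it has length $p$, is not
periodic, and has no proper seam. Such a word occurs in no equation of
$E_{p+1}$: on the right-hand side it would have a proper seam, and on the
left-hand side it would be periodic by (R). Let $S$ consist of the other
words in $L_{p+1}$. Then $S$ is closed under involution, and repeated use
of Rule~1 leads from $E(S)$ to $E_{p+1}$. All these systems are
admissible by Proposition~\ref{small}. It remains to give a substitution
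of $E(S)$ into $E_p$. We write $e_z$ and $z[k]$ for the data assigned to
$\var z$. Each $z\in S$ has one of three types.

\smallskip
\emph{Type I: $\rk(z)<p$.} Then $z\in L_p$. Put $e_z=0$ and
$z[k]=\var z$.

\smallskip
\emph{Type II: $\rk(z)=p$ and $z$ is not periodic.} Then $|z|=p$, and a
proper seam gives a good factorization $z=uv$. Put $e_z=0$ and
$z[k]=\var u\var v$.

\smallskip
\emph{Type III: $\rk(z)=p$ and $z$ is $q$-periodic.} Then $q$ has length
$\ell=p/2$. Put $e_z=\lfloor|z|/\ell\rfloor-2$. For $0\le k\le e_z$ let
$z_k$ be the prefix of $z$ of length $|z|-(e_z-k)\ell$. It is also a
suffix of $z$, and
\[
(k+2)\ell\le|z_k|<(k+3)\ell .
\]
So $z_k$ is an overlap of rank $p$. Let $u$ be the shortest prefix of $z$
which ends with $q$. Then $\ell\le|u|<2\ell$, and hence $z_0=uv$ with
$0<|v|<2\ell$. Since $z$ has period $\ell$, we have $z_k=uq^kv$. Put
\[
z[k]=\var u\var q^k\var v .
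\]
Here $q\in L_p$, because $q\cdot q$ is a good factorization of $q^2$. We
observe:
\begin{itemize}
\item[($*$)] If $k\le\min\{4,e_z\}$, then every position of $z_k$ at
which an occurrence of some root $q'$ of length $\ell$ ends is a seam of
$z_k$.
\end{itemize}
Indeed, $z_k$ has period $\ell$ and length less than $7\ell$. So the word
to the left of this position is a suffix of $(q')^7$, and the word to its
right is a prefix of $(q')^7$. Both are overlaps by (O). It follows from
($*$) that $z[k]$ is a good factorization of $z_k$ for these $k$. In
particular $u,v\in L_p$.

\smallskip
In all three cases $z[e_z]$ spells $z$, which gives (S1). The words $z$
and $\ov z$ have the same type and the same exponent. We check the rest
of (S2) for $z$, and (S3) for $xy=z$ with $x,y\in S$, according to the
type of $z$.

Let $z$ have type I. Then (S2) is trivial. By (R), $x$ and $y$ have
type~I, so $c=0$ and $\var x\var y=\var z$ is an equation of $E_p$.

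Let $z$ have type II. Then $x$ and $y$ are shorter than $p$, so they have
type~I and $c=0$. Now (S2) compares two good factorizations of $\ov z$,
and (S3) compares two good factorizations of $z$. Lemma~\ref{levi}
applies.

Let $z$ have type III. Since $z_k$ is a suffix of $z$, we have
$(\ov z)_k=\ov{z_k}$. So (S2) compares two good factorizations of this
word, and Lemma~\ref{levi} applies. We turn to (S3). By (R), either $x$
has type III, or $x$ is shorter than $p$ and has type I. In the latter
case put $x_0=x$. Treat $y$ in the same way. We have
$|x_0|,|y_0|<3\ell$. Also $|x_0y_0|\ge2\ell$, because $x_0y_0=z$ unless
$x$ or $y$ has type III. With $c=e_z-e_x-e_y$ we therefore get
\[
2\ell\le|x_0y_0|=|z_0|+c\ell<6\ell .
\]
As $2\ell\le|z_0|<3\ell$, this forces $0\le c\le3$.

Let $i\le e_x$, $j\le e_y$, and $i+j\le1$. Since $x_i$ is a suffix of $x$
and $y_j$ is a prefix of $y$, the word $x_iy_j$ arises from $z$ by
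deleting $(e_x-i)\ell$ letters on the left and $(e_y-j)\ell$ letters on
the right. As $z$ has period $\ell$, this means
\[
x_iy_j=z_k\qquad\text{for }k=c+i+j\le\min\{4,e_z\}.
\]
So $x[i]\,y[j]$ is a factorization of $z_k$ into non-empty words shorter
than $p$. The position between $x_i$ and $y_j$ is a seam, because both
words are overlaps. Wherever else two factors meet, a root of length
$\ell$ ends, so these positions are seams by ($*$). Thus $x[i]\,y[j]$ is
good, and Lemma~\ref{levi} gives $x[i]\,y[j]\sim z[k]$.
\end{proof}

We can now put the path together. Non-empty words have positive rank, so
$E_1$ is the system without variables. If $p$ exceeds the lengths of all
words in $W$, then $L_p=W\setminus\{1\}$. By Proposition~\ref{step} there
is a path from $E_1$ to this $E_p$. For each variable $z$ of $\Ein$ put
$e_z=0$ and $z[k]=\var{\sigma(z)}$, where $\var1$ is read as the empty
word. Conditions (S1) and (S2) hold because $\sigma$ is a solution. In
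(S3), each equation of $\Ein$ turns into an equation of $E_p$ or into a
pair of identical words. So Rule~2 provides a last arc $E_p\to\Ein$. This
completes the proof of Theorem~\ref{thm:system}, and with it the proofs
of Theorems~\ref{thm:monoid} and~\ref{thm:group}.

\section{Conclusion}

The sets $L_p$ depend only on the values of the solution, and the
solution is arbitrary. This explains why the constraints cause no work:
they are carried along as labels and have no influence on the path.

We have aimed at a short argument and not at a good polynomial. The space
bounds obtained by recompression \cite{djp,cde} are much better than what
tables with $O(n^6)$ variables give, and those papers also describe the
set of all solutions. It would be interesting to know how far the tables
can be reduced by keeping only those seams which the input equations
force.

\end{document}
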